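\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Shortest Paths in Planar Graphs with Real Lengths:\\
A Simpler Proof of the $O(n\log^2n/\log\log n)$ Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mozes and Wulff-Nilsen proved that $O(n\log^2n/\log\log n)$ time and $O(n)$ space suffice to find the distances
from a source in an $n$-vertex planar directed graph with real edge lengths and no negative cycles. We give a simpler
proof. Their treatment of regions with holes is replaced by one application of the Jordan curve theorem.
\end{abstract}

\section{Introduction}
The single-source shortest path (SSSP) problem becomes considerably harder when edge lengths may be negative. In an
$n$-vertex planar directed graph with non-negative lengths, Dijkstra's algorithm takes $O(n\log n)$ time, and linear time
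is possible~\cite{HKRS}. With real lengths and no negative cycles, the classical method is Bellman-Ford, which takes
$O(n^2)$ time.

Lipton, Rose, and Tarjan~\cite{LRT} lowered this to $O(n^{3/2})$, Fakcharoenphol and Rao~\cite{FR} to $O(n\log^3n)$, and
Klein, Mozes, and Weimann~\cite{KMW} to $O(n\log^2n)$ with linear space. Mozes and Wulff-Nilsen~\cite{MW} then reached
$O(n\log^2n/\log\log n)$, also with linear space. A recent preprint of Najar and Zabokritskiy~\cite{NZ} states an
$O(n\log n)$ time bound, obtained by merging distance tables bottom-up. Its space bound is $O(n\log n)$, so it does not
subsume the result of~\cite{MW}, and we make no use of it.

In this paper, we give a simpler proof of the theorem of Mozes and Wulff-Nilsen. Their algorithm divides the graph into
many regions, and the difficulty lies in the shortest paths that join two different faces of a region. We slit the
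region between these faces along a curve that \emph{avoids} a shortest path tree, and we glue two copies of the result
together. The two faces merge into one, and a short argument shows that all distances between them survive.
The one-face method of~\cite{KMW} then does the rest.

The recursion we use is that of~\cite{MW}, and the Bellman-Ford stage comes from~\cite{FR,KMW}. Gluing copies of a cut
graph is a standard technique for graphs on surfaces~\cite{CM,Erickson,Fox}, and so is working with the duals of the
edges outside a shortest path tree, the cut locus~\cite{EW}. Our contribution is Section~\ref{subsec:Holes}, which shows
that two copies suffice when the cut follows the cut locus. We do not know of an earlier appearance of this argument.

Section~\ref{sec:Defs} fixes notation and states the three results that we cite. Section~\ref{sec:MW} recalls the earlier
proof for comparison. Our proof is in Section~\ref{sec:Algo}, and Section~\ref{sec:Concl} closes with some remarks.

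\section{Definitions and Basic Results}\label{sec:Defs}
By a \emph{plane graph} $H$ we mean a connected simple graph embedded in the sphere in which each edge $uv$ can be
traversed both ways, with real lengths $l(u,v)$ and $l(v,u)$, and in which no directed cycle is negative. We write $V_H$
for its vertex set and $d_H(u,v)$ for the distance from $u$ to $v$, which is always finite. The part of a path $P$ from $u$
to $v$ is $P[u,v]$. Adding, subtracting, and comparing lengths takes constant time.

The input is brought into this form in linear time. Discard loops, keep a shortest edge among parallel ones, and let $L$ be
the sum of the absolute values of the lengths. Embed the graph, triangulate it, and give length $L$ to every direction of
an edge that was not in the input. A simple cycle that uses such a direction has non-negative length. For the same reason, we may later
triangulate any subgraph with new edges of length $L$.

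A function $\phi:V_H\to\mathbb R$ is a \emph{feasible price function} for $H$ if every \emph{reduced length}
$\phi(u)+l(u,v)-\phi(v)$ is non-negative. It is then feasible for all subgraphs of $H$. Passing to reduced lengths
adds $\phi(u)-\phi(v)$ to the length of every $u$-to-$v$ path. Hence, given $\phi$, we can find distances and shortest paths
in $H$ with algorithms for non-negative lengths. For any non-empty $B\subseteq V_H$, the triangle inequality shows that
$v\mapsto\min_{u\in B}d_H(u,v)$ is feasible.

A \emph{division} of a plane graph is a collection of connected subgraphs, called \emph{regions}, that together contain
all edges. A \emph{boundary vertex} is a vertex that lies in more than one region. Any other vertex has all its edges in its
unique region. Thus a path with no boundary vertex in its interior lies in a single region.

\begin{Lem}[Klein, Mozes, and Sommer~\cite{KMS}]\label{Lem:Division}
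There is an integer constant $r_0\geq1$ such that, given a triangulated plane graph with $m$ vertices and an integer $r$ with
$r_0\leq r<m$, a division into $O(m/r)$ regions with the following properties can be found in $O(m)$ time. Each region has
at most $r$ vertices and $O(\sqrt r)$ boundary vertices, and its boundary vertices lie on $O(1)$ of its faces.
\end{Lem}
This is called an \emph{$r$-division}, and the $O(1)$ faces are the \emph{holes} of the region. Holes may share vertices and
need not be bounded by simple cycles.

\begin{Lem}[Klein~\cite{Klein}; see also~\cite{Klein26}]\label{Lem:MSSP}
Given a plane graph with $m$ vertices and non-negative lengths, and $k$ vertices on one of its faces, all distances among
these $k$ vertices can be found in $O((m+k^2)\log m)$ time and $O(m+k^2)$ space.
\end{Lem}

\begin{Lem}[Klawe and Kleitman~\cite{KK}]\label{Lem:KK}
Let $A_{ij}$, $1\leq i\leq j\leq k$, be real numbers, each available in constant time, such that
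\[
  A_{ij}+A_{i'j'}\geq A_{ij'}+A_{i'j}\qquad\text{whenever } i<i'\leq j<j'.
\]
Then the $k$ minima $\min_{i\leq j}A_{ij}$, $j=1,\ldots,k$, can be found in $O(k\alpha(k))$ time, where $\alpha$ is the inverse
Ackermann function.
\end{Lem}
All three algorithms are deterministic. The proof in~\cite{MW} rests on the same three tools, with an earlier construction
of $r$-divisions.

\section{The Algorithm of Mozes and Wulff-Nilsen}\label{sec:MW}
We outline the proof in~\cite{MW} to show what is being replaced. Nothing in this section is used later.

The algorithm recurses on nearly $\log n$ regions, which makes the recursion depth $O(\log n/\log\log n)$. It tabulates the
distances between the boundary vertices of each region, runs Bellman-Ford on the tables, and finishes with Dijkstra's
algorithm. Bellman-Ford must relax a table in much less time than it takes to read it. There are two cases.

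\paragraph{Both ends on the same face:} Lemma~\ref{Lem:KK} applies, as in~\cite{KMW}.

\paragraph{Ends on different faces:} A shortest path tree is grown from a vertex of the first face to the second face. The
region is cut along the leftmost path of this tree and, separately, along the rightmost path. One must show that every
distance between the faces is attained by a path that does not cross both cuts. This takes a definition of crossing for paths
that may overlap, a counterexample with the fewest crossings, and a case analysis of their directions. The two cut regions
are then handled by a separate branch of Bellman-Ford, with its own Monge lemma and a second matrix searching algorithm.

\medskip
We reduce the second case to the first. From the case analysis we keep just one move, which is to reroute a
path along the tree path to its destination.

\section{Simplified Algorithm}\label{sec:Algo}
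It is enough to find a feasible price function, since one run of Dijkstra's algorithm then gives the distances from the
source. Let $n\geq3$ be the number of vertices of the input, and fix $p=\lceil\sqrt{\log_2n}\,\rceil\geq2$ for the whole recursion.

A call receives a plane graph $G$ with $m\leq n$ vertices and returns a feasible price function for it. If $m\leq r_0p$, it
returns the distances from any vertex, which ordinary Bellman-Ford finds in $O(m^2)=O(m\log n)$ time. Otherwise it
triangulates $G$, finds an $r$-division with $r=\lfloor m/p\rfloor$, and recursively obtains a feasible price function
$\phi_R$ for each of the $O(p)$ regions $R$. Let $B$ be the set of all boundary vertices, so $|B|=O(p\sqrt r)$. Every region
meets $B$, because $G$ is connected and $r<m$. The call returns the feasible price function
\[
  \delta(v)=\min_{u\in B}d_G(u,v).
\]

We will compute $\delta$ from the functions $\phi_R$ in $O(m\log n)$ time. Let us first see that this gives the desired
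bound. The regions have at most $m(1+c/\sqrt r)$ vertices in total, for a constant $c$. Along any chain of nested calls, $r$
is at least halved in each step and remains at least $1$, so the product of the factors $1+c/\sqrt r$ is at most
$\exp(c\sum_{i\geq0}2^{-i/2})=O(1)$. The graphs on any one level of the recursion therefore have $O(n)$ vertices in total, and
the level takes $O(n\log n)$ time. Each level divides the size of a call by at least $p$, so the total time is
\begin{equation}\label{eq:time}
  O\left(n\log n\cdot\frac{\log n}{\log p}\right)=O\left(\frac{n\log^2n}{\log\log n}\right).
\end{equation}

To compute $\delta$, we represent each region by a few graphs in which only one face matters. A \emph{chart} of a region $R$ is
a plane graph $H$ with a map $x\mapsto\bar x$ from $V_H$ to $V_R$ and a set $Z_H\subseteq V_H$ of \emph{terminals}, such that
\begin{enumerate}
\item the map is at most two-to-one and takes each edge of $H$ to an edge of $R$ with the same lengths,
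\item the terminals lie on a single face of $H$ and are mapped to boundary vertices.
\end{enumerate}
By the first condition, $d_H(x,y)\geq d_R(\bar x,\bar y)$ for all $x,y\in V_H$. If equality holds for terminals $x$ and $y$, we say
that $H$ \emph{covers} the pair $(\bar x,\bar y)$.

\begin{Lem}\label{Lem:Charts}
Given a region $R$ and $\phi_R$, we can construct, in $O(r\log n)$ time and $O(r)$ space, $O(1)$ charts of $R$ that together
cover all ordered pairs of boundary vertices of $R$.
\end{Lem}
A region with one hole is its own chart. We prove the general case in Section~\ref{subsec:Holes}. Given the $O(p)$ charts of
all the regions, $\delta$ is found in three stages of $O(m\log n)$ time each.

\subsection{Intra-chart Terminal Distances}\label{subsec:Tables}
For a chart $H$ of $R$, the price function $x\mapsto\phi_R(\bar x)$ is feasible. Since $H$ has $O(r)$ vertices and $O(\sqrt r)$
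terminals, Lemma~\ref{Lem:MSSP} gives the table of all distances in $H$ between terminals in $O(r\log n)$ time and $O(r)$ space.
For all charts together, this is $O(m\log n)$ time and $O(m)$ space.

\subsection{Inter-region Boundary Distances}\label{subsec:BF}
We find $\delta$ on $B$ with the version of Bellman-Ford in Figure~\ref{fig:BF}.

\begin{figure}[ht]
\begin{tabbing}
\qquad\=\qquad\=\quad\=\quad\=\kill
\>1.\>$e[v]:=0$ for all $v\in B$\\
\>2.\>\textbf{repeat} $|B|$ times\\
\>3.\>\>\textbf{for} each chart $H$\\
\>4.\>\>\>compute $\mu[y]:=\min_{x\in Z_H}\{e[\bar x]+d_H(x,y)\}$ for all $y\in Z_H$\\
\>5.\>\>\>\textbf{for} each $y\in Z_H$, set $e[\bar y]:=\min\{e[\bar y],\mu[y]\}$
\end{tabbing}
\caption{Bellman-Ford on the charts.}\label{fig:BF}
\end{figure}

\begin{Lem}\label{Lem:BF}
At termination, $e[v]=\delta(v)$ for all $v\in B$.
\end{Lem}
\begin{proof}
The inequality $e\geq\delta$ holds on $B$ after line 1. It is preserved, because
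$e[\bar x]+d_H(x,y)\geq\delta(\bar x)+d_G(\bar x,\bar y)\geq\delta(\bar y)$.

Conversely, take a simple path $Q$ of length $\delta(v)$ from a vertex of $B$ to $v$. Let $v_0,\ldots,v_t=v$ be its boundary
vertices in order, so $t<|B|$. Each subpath $Q[v_{j-1},v_j]$ lies in one region, and some chart of that region covers
$(v_{j-1},v_j)$. By induction on $j$, after $j$ iterations $e[v_j]$ is at most the length of $Q[v_0,v_j]$.
\end{proof}

The next lemma is the one-face argument of~\cite{FR,KMW}.
\begin{Lem}\label{Lem:Relax}
For a chart with $k$ terminals, line 4 takes $O(k\alpha(k))$ time.
\end{Lem}
\begin{proof}
When the chart is built, number its terminals $z_1,\ldots,z_k$ by first appearance in a walk around their common face. Put
$A_{ij}=e[\bar z_i]+d_H(z_i,z_j)$, and let $i<i'\leq j<j'$. A shortest $z_i$-to-$z_j$ path and a shortest
$z_{i'}$-to-$z_{j'}$ path share a vertex, since either $i'=j$ or their ends interleave around the face. Swapping their tails at
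this vertex gives a $z_i$-to-$z_{j'}$ walk and a $z_{i'}$-to-$z_j$ walk of the same total length. Hence
$A_{ij}+A_{i'j'}\geq A_{ij'}+A_{i'j}$, and Lemma~\ref{Lem:KK} finds $\min_{i\leq j}A_{ij}$ for all $j$. The same argument with the
numbering reversed finds $\min_{i\geq j}A_{ij}$.
\end{proof}
There are $O(p\sqrt r)$ iterations, and each takes $O(p\sqrt r\,\alpha(n))$ time. The stage thus takes
$O(p^2r\alpha(n))=O(mp\alpha(n))=O(m\log n)$ time.

\subsection{Inter-region Distances}\label{subsec:Extend}
For every vertex $v$ of a region $R$,
\[
  \delta(v)=\min_{u\in B\cap V_R}\{\delta(u)+d_R(u,v)\}.
\]
Indeed, no term is less than $\delta(v)$, and equality holds when $u$ is the last boundary vertex on a shortest path from $B$
to $v$. So we run Dijkstra's algorithm in $R$ with the lengths reduced by $\phi_R$, giving each $u\in B\cap V_R$ the initial label
$\delta(u)-\phi_R(u)$. The final label of $v$ is $\delta(v)-\phi_R(v)$. This yields $\delta$ on all of $G$ in $O(m\log n)$ time.

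\subsection{Dealing with Holes}\label{subsec:Holes}
We now prove Lemma~\ref{Lem:Charts}. For each of the $O(1)$ ordered pairs $(f,g)$ of holes of $R$, we build one chart that covers
all pairs of boundary vertices $(u,v)$ with $u$ on $f$ and $v$ on $g$. If $f=g$, the chart is $R$ itself, with the boundary
vertices on $f$ as terminals.

Suppose $f\neq g$. Pick any vertex $a$ on $f$, and let $T$ be any shortest path tree from $a$ that spans $R$. The edges outside
$T$ form a spanning tree of the dual of $R$. Draw the $f$-to-$g$ path of this dual tree as a simple curve $\gamma$ from a point inside
$f$ to a point inside $g$. Then $\gamma$ is disjoint from $T$, crosses each edge at most once, and visits each face at most once. Every edge
that it crosses has a \emph{left end} and a \emph{right end}, as seen from $\gamma$ at the crossing.

Define a graph $H$ with two copies $x_0,x_1$ of each vertex $x$ of $R$, and with the following edges, which keep their lengths
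from $R$:
\begin{itemize}
\item an edge $xy$ that $\gamma$ does not cross gives the two edges $x_0y_0$ and $x_1y_1$;
\item an edge that $\gamma$ crosses, with left end $x$ and right end $y$, gives the single edge $x_0y_1$.
\end{itemize}
The terminals are both copies of every boundary vertex on $f$ or $g$. See Figure~\ref{fig:Chart}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\fill[gray!12] (0,0) rectangle (10,3);
\draw (0,0)--(10,0) (0,3)--(10,3);
\draw[dotted] (0,0)--(0,3) (10,0)--(10,3);
\draw[dashed,->] (5,-0.4)--(5,3.4) node[above]{$\gamma$};
\draw (2.5,0) node[below]{$a_0$} -- (2.5,3) node[above]{$v_0$};
\draw[->] (7.5,0) node[below]{$a_1$} -- (7.5,3) node[above]{$v_1$};
\draw[very thick,->] (6.3,0) .. controls (6.3,0.8) and (4,0.4) .. (4,1)
  .. controls (4,1.5) and (6.2,1.2) .. (6.2,1.8)
  .. controls (6.2,2.4) and (3.5,2.1) .. (2.5,2.3) -- (2.5,3);
\node[below] at (6.3,0) {$u_1$};
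\node[left] at (2.5,2.3) {$w_0$};
\node[left] at (2.5,0.8) {$P$};
\node[right] at (7.5,0.8) {$P$};
\node at (0.9,1.5) {copy $0$};
\node at (9.1,1.5) {copy $1$};
\node[below] at (0.6,0) {$f$};
\node[above] at (0.6,3) {$g$};
\end{tikzpicture}
\caption{The chart $H$ consists of two copies of $R$, slit along $\gamma$ and placed side by side. The bold path from the proof of
Lemma~\ref{Lem:Cover} stays between the two copies of $P$ until it joins one of them.}\label{fig:Chart}
\end{figure}

\begin{Lem}\label{Lem:Plane}
$H$ is a chart of $R$.
\end{Lem}
\begin{proof}
$H$ is connected, since it contains two copies of $T$ and $\gamma$ crosses at least one edge. The map $x_i\mapsto x$ satisfies the
first condition, so $H$ has no negative cycle. It remains to embed $H$ with all terminals on one face.

Identify the sphere with $\mathbb C\cup\{\infty\}$ so that $\gamma$ is the positive real axis, running from $0\in f$ to
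$\infty\in g$. Consider the preimage of the drawing of $R$ under $z\mapsto z^2$. It has no crossings, and each vertex $x$ has a
copy $x_0$ in the upper half-plane and a copy $x_1$ in the lower one. An edge not crossed by $\gamma$ has one copy in each
half-plane. A crossed edge with left end $x$ and right end $y$ has a copy $x_0y_1$ through the positive real axis and a copy
$x_1y_0$ through the negative real axis. Deleting the copies of the last kind leaves a drawing of $H$.

The negative real axis, including $0$ and $\infty$, now lies in one face of $H$. A vertex on $f$ or $g$ can be joined to $0$ or
$\infty$ by a curve inside that hole, and the preimage of this curve shows that both its copies lie on this face.
\end{proof}

\begin{Lem}\label{Lem:Cover}
$H$ covers every pair of boundary vertices $(u,v)$ with $u$ on $f$ and $v$ on $g$.
\end{Lem}
\begin{proof}
Let $P$ be the path in $T$ from $a$ to $v$. Let $Q$ be a shortest $u$-to-$v$ path in $R$, and let $w$ be its first vertex on $P$,
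possibly $v$. As $P[w,v]$ is a shortest path, we may assume that $Q[w,v]=P[w,v]$. This part of $Q$ does not cross $\gamma$.

Join $a$ to the start of $\gamma$ inside $f$, and $v$ to the end of $\gamma$ inside $g$. Since $P$ and $\gamma$ are disjoint, we can do
this so as to obtain a Jordan curve. Until it reaches $w$, the path $Q$ meets this curve only by crossing $\gamma$, and every
crossing takes it to the other side. So its crossings of $\gamma$ alternate between left-to-right and right-to-left.

In $H$, a left-to-right crossing leads from copy $0$ to copy $1$, and a right-to-left crossing leads back. We can therefore follow
all of $Q$ in $H$, starting at $u_0$ if its first crossing is left-to-right and at $u_1$ otherwise. This gives a path of length
$d_R(u,v)$ from a copy of $u$ to a copy of $v$.
\end{proof}

Using $\phi_R$, Dijkstra's algorithm finds $T$ in $O(r\log n)$ time. The curve $\gamma$, the graph $H$, and the face containing the
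terminals are then found in $O(r)$ time, since each $x_i$ inherits the cyclic order of its edges from $x$. All of this takes $O(r)$
space. This proves Lemma~\ref{Lem:Charts}, and the theorem follows.

\begin{theorem}[Mozes and Wulff-Nilsen~\cite{MW}]
Let $s$ be a vertex of an $n$-vertex planar directed graph with real edge lengths and no negative cycles. The distances from $s$
to all vertices can be computed deterministically in $O(n\log^2n/\log\log n)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
By Lemma~\ref{Lem:Charts} and Sections~\ref{subsec:Tables}--\ref{subsec:Extend}, a call on $m$ vertices takes $O(m\log n)$ time
apart from its recursive calls. So we obtain a feasible price function within the time bound~(\ref{eq:time}). It is feasible for the
input graph without the added edges, and we run Dijkstra's algorithm from $s$ in that graph.

A call on $m$ vertices stores its division, the functions $\phi_R$, the labels, and $O(p)$ charts and tables of size $O(r)$ each.
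Together with the working space of the subroutines, this is $O(m)$. The calls that are active at any moment form a chain whose sizes
decrease geometrically, so the total space is $O(n)$.
\end{proof}

\section{Concluding Remarks}\label{sec:Concl}
We reproved the theorem of Mozes and Wulff-Nilsen by reducing distances between two faces to distances on one face of a graph at most
twice as large. The reduction works with an arbitrary shortest path tree from a vertex of the first face. It needs neither unique
shortest paths nor faces bounded by simple cycles, so it may shorten the treatment of holes in other algorithms based on
$r$-divisions.

On each level of the recursion, the $O(n\log n)$ time spent on distance tables exceeds the time spent on Bellman-Ford. Can the
$O(n\log n)$ total time stated in~\cite{NZ} be reached in linear space, with a proof of similar length?

\end{document}
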